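\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\im}{\mathrm i}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\St}{\mathrm{St}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of small energy stabilization in the NLKG with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna, Maeda and Phan proved that, under a Fermi Golden Rule hypothesis, every small complex
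valued solution of the cubic nonlinear Klein--Gordon equation (NLKG) on $\R^3$ with a trapping
potential splits asymptotically into one standing wave and a free wave. We give a short proof of
their theorem. The discrete modes are encoded in a convergent power series. Their damping follows
from Plancherel's theorem and the boundedness of the energy of the radiation. The proof uses no
canonical changes of variables and no outgoing resolvents, and it allows rationally dependent
frequencies.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the long time behavior of small solutions of
\begin{equation}\label{eq:NLKG}
\dot u=v,\qquad \dot v+Hu+m^2u+|u|^2u=0,\qquad
(u(0),v(0))\in H^1(\R^3,\C)\times L^2(\R^3,\C),
\end{equation}
where $m>0$ and $H=-\Delta+V$. Each eigenvalue of $H$ produces two families of small standing
waves, which rotate in opposite senses. In the linear equation these oscillations can be superposed
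and persist forever. In \eqref{eq:NLKG} their interaction generates frequencies in the continuous
spectrum, and energy is radiated until at most one standing wave is left. This was proved by
Cuccagna, Maeda and Phan \cite{CMP}. The mechanism goes back to Sigal \cite{Si}. Real valued
solutions had been treated by Soffer and Weinstein \cite{SW} and by Bambusi and Cuccagna \cite{BC},
and the nonlinear Schr\"odinger equation (NLS) by Cuccagna and Maeda \cite{CM1}. Our purpose is to
give a simpler proof of the theorem of \cite{CMP}.

We first state the hypotheses and the result. Let $H^{k,s}$ be the space with norm
$\|\langle x\rangle^sf\|_{H^k}$, where $\langle x\rangle=\sqrt{1+|x|^2}$, and put
\[
\E^{k,s}=H^{k+1,s}\times H^{k,s},\qquad \E=\E^{0,0}=H^1\times L^2 .
\]
\begin{itemize}
\item[(H1)] $V$ is a real valued Schwartz function.
\item[(H2)] The eigenvalues of $H$ are simple and satisfy $-m^2<e_1<\dots<e_n<0$. Zero is neither an
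eigenvalue nor a resonance.
\end{itemize}
Fix real normalized eigenfunctions $\phi_j$ and let $\omega_j=\sqrt{m^2+e_j}\in(0,m)$. Capital
indices $I,J$ run over $1,\dots,2n$. We put $\phi_{j+n}=\phi_j$, $\tom_j=\omega_j$ and
$\tom_{j+n}=-\omega_j$.
\begin{itemize}
\item[(H3)] Let $N$ be the least integer such that $N|\tom_I-\tom_J|\ge2m$ for all $I\ne J$. Then
$|\sum_jk_j\omega_j|\ne m$ for all $k\in\Z^n$ with $\sum_j|k_j|\le4N+6$.
\item[(H4)] The Fermi Golden Rule holds, in the sense of inequality \eqref{eq:FGR} below.
\end{itemize}
Hypotheses (H1)--(H3) are those of \cite{CMP}. There (H4) is expressed through the coefficients of a
Birkhoff normal form. Appendix \ref{app} checks that it implies the version used here.

\begin{proposition}[Bound states]\label{prop:bound}
There are real analytic maps $s\mapsto(q_j(s),E_j(s))\in H^{3,3}(\R^3,\R)\times\R$, defined near
$s=0$, with $q_j(0)=0$, $E_j(0)=e_j$ and $q_j(s)\perp\phi_j$, such that for small $z\in\C$
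\[
Q_{jz}=z\big(\phi_j+q_j(|z|^2)\big)\quad\text{solves}\quad HQ+|Q|^2Q=E_j(|z|^2)Q .
\]
\end{proposition}

This standard fact follows from the implicit function theorem applied to
$(H-E)(\phi_j+q)+s(\phi_j+q)^3=0$; the linearization is invertible by \eqref{eq:elliptic} below. Put
$Q_{(j+n)z}=Q_{jz}$ and $\tom_{jz}=-\tom_{(j+n)z}=\sqrt{m^2+E_j(|z|^2)}$, and define
\[
\Phi_J[z]=(Q_{Jz},\im\tom_{Jz}Q_{Jz})\quad(z\in\C),\qquad
\Phi[z]=\sum_J\Phi_J[z_J]\quad(z\in\C^{2n}).
\]
The standing waves are the solutions $t\mapsto\Phi_J[e^{\im\tom_{Jz}t}z]$ of \eqref{eq:NLKG}.

\begin{definition}
Let $\Omega((u,v),(u',v'))=2\Re\int(v\overline{u'}-u\overline{v'})\,dx$. For small
$\zeta\in\C^{2n}$, the space $\mathcal H_c[\zeta]$ consists of the $\Xi\in L^2\times L^2$ with
$\Omega(\partial\Phi[\zeta],\Xi)=0$ for each of the derivatives
$\partial=\partial_{\Re\zeta_J},\partial_{\Im\zeta_J}$.
\end{definition}

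A pair $(p,q)$ is \emph{admissible} if $2/p+3/q=3/2$ and $2\le q\le6$. For such a pair we set
\[
\St^{p,q}=L^p_t\big(W^{\frac1q-\frac1p+\frac12,q}\times W^{\frac1q-\frac1p-\frac12,q}\big).
\]

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H4)}. There are $\epsilon_0,C>0$ with the following property. If
$\epsilon:=\|(u(0),v(0))\|_{H^1\times L^2}<\epsilon_0$, then the solution of \eqref{eq:NLKG} is
global and has a unique decomposition, with $\zeta(t)$ small,
\begin{equation}\label{eq:dec}
(u(t),v(t))=\Phi[\zeta(t)]+\Xi(t),\qquad \Xi(t)\in\mathcal H_c[\zeta(t)] .
\end{equation}
Moreover:
\begin{itemize}
\item[\textup{(1)}] There are $J_0$ and $\rho_+\in[0,C\epsilon]$ such that, as $t\to+\infty$,
$|\zeta_{J_0}(t)|\to\rho_+$ and $\zeta_J(t)\to0$ for $J\ne J_0$.
\item[\textup{(2)}] There is a solution $u_{lin}$ of $\ddot u-\Delta u+m^2u=0$, with data of norm at
most $C\epsilon$ in $H^1\times L^2$, such that
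$\|\Xi(t)-(u_{lin}(t),\dot u_{lin}(t))\|_{H^1\times L^2}\to0$ as $t\to+\infty$.
\item[\textup{(3)}] We have $\Xi=\eta+\mathbf A$, where $\|\eta\|_{\St^{p,q}(\R_+)}\le C\epsilon$ for
all admissible $(p,q)$, $\mathbf A(t)\in\E^{2,3}$ for all $t\ge0$, and
$\|\mathbf A(t)\|_{\E^{2,3}}\to0$ as $t\to+\infty$.
\item[\textup{(4)}] For all $t\ge0$ and all $J$, $|\zeta(t)|\le C\epsilon$ and
$|\dot\zeta_J(t)-\im\tom_J\zeta_J(t)|\le C\epsilon^3$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{CMP}. The norms in (3) and the power of $\epsilon$ in (4) are
slightly stronger than those stated there. In \cite{CMP} the last bound is printed for
$\dot\zeta_J+\im\omega_J\zeta_J$; the standing waves show that the sign has to be the one in (4).

The proof in \cite{CMP} passes to Darboux coordinates and then to a Birkhoff normal form. It then
subtracts an outgoing wave from the radiation, changes the discrete variables once more, and finds a
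dissipative term in their equation. For the NLS, Cuccagna and Maeda \cite{CM2}, building on
\cite{Ma}, replaced the normal form by a \emph{refined profile}, an approximate solution parametrized
by the discrete modes. In \cite{CM3} they also removed the Darboux coordinates. That paper is the
closest to ours. We take from it and from \cite{CM2} the idea of the refined profile, and the use of a
conservation law to obtain the limit of the amplitude. The argument of \cite{CM3} assumes rationally
independent eigenvalues. It still needs symplectic modulation and the outgoing wave, with its
local decay estimate, because it finds the damping in the evolution of the discrete modes.

Here we never look for a dissipative term. The following sketch explains why none is needed. Let $S$
be self-adjoint, let $G$ be a vector with continuous spectral density $\Gamma(\lambda)$, and let
\[
\dot\eta=\im S\eta+b(t)G,\qquad\eta(0)=0 .
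\]
With $\widehat b(\lambda)=\int_0^Te^{-\im\lambda t}b(t)\,dt$, the spectral theorem gives
$\|\eta(T)\|^2=\int|\widehat b|^2\,\Gamma\,d\lambda$. If $b$ oscillates with frequency close to $L$,
then $\widehat b$ is concentrated near $L$, and
\[
\|\eta(T)\|^2\approx2\pi\,\Gamma(L)\int_0^T|b(t)|^2\,dt .
\]
In our problem the left hand side is $O(\epsilon^2)$ by conservation of energy. Thus $\Gamma(L)>0$
forces $b\in L^2(\R_+)$, whatever the mechanism by which $b$ loses amplitude. Lemma \ref{lem:rad} is
the rigorous version. Komech and Komech \cite{KoKo} used finiteness of the energy in a similar way,
to control the time spectrum outside $[-m,m]$ for Klein--Gordon fields with concentrated
nonlinearities. A different way to read the Fermi Golden Rule from the radiation, by virial type
functionals, is used in one dimension in \cite{KMM,CMS}.

As a result, we need only a crude upper bound on the error in the equation of the discrete modes, and
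we can work with the fixed spectral projections of $H$. The condition in \eqref{eq:dec} enters only at
the very end, to put the result in the form of \cite{CMP}.

It remains to construct the profile. Hypothesis (H3) allows relations such as
$\omega_1+\omega_3=2\omega_2$, so the discrete modes need not simply rotate, and the construction of
\cite{CM2} does not apply as it stands. We use instead the classical recursion of Poincar\'e and
Dulac, and prove convergence with a weighted majorant norm.

Section \ref{sec:setup} contains preliminaries. The profile is constructed in Section
\ref{sec:profile}. In Section \ref{sec:main} we state the main estimates and deduce Theorem
\ref{thm:main}, and in Section \ref{sec:proof} we prove them. Apart from textbook facts, the proof
quotes two results, both about linear equations: \eqref{eq:KK} and \eqref{eq:free}.

\section{Notation, linear facts and resonant sets}\label{sec:setup}

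\subsection{Notation}

\begin{itemize}
\item Let $B=\sqrt{H+m^2}$. For $U=(u,v)$ we give $\E$ the inner product
$(U,U')=\int(Bu\,\overline{Bu'}+v\overline{v'})\,dx$. Its norm $\|\cdot\|$ is equivalent to the usual
one. The components of a pair $\eta$ are $\eta_1,\eta_2$.

\item Put $\im SU=(v,-B^2u)$ and $g(U)=(0,-|u|^2u)$. Then $S$ is self-adjoint in $\E$, and
\eqref{eq:NLKG} reads
\[
\dot U=\im SU+g(U).
\]
We write $S_0$ for the operator $S$ with $V=0$.

\item The vectors $Y_J=(\phi_J,\im\tom_J\phi_J)$ satisfy $SY_J=\tom_JY_J$. Put
$z\cdot Y=\sum_Jz_JY_J$. The orthogonal projection $P_d$ onto their span acts on each component as
the $L^2$ projection onto the span of the $\phi_j$. Put $P_c=1-P_d$. Since the $\phi_j$ are Schwartz
functions, both projections are bounded on every $\E^{k,s}$.

\item $D$ is the real differential in $z\in\C^{2n}$, so that
$D\varphi\,y=\sum_J(y_J\partial_{z_J}+\overline y_J\partial_{\overline z_J})\varphi$.

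\item Constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on the solution or on the time
interval.
\end{itemize}
Equation \eqref{eq:NLKG} is locally well posed in $\E$ and conserves
$E(U)=\|U\|^2+\frac12\|u\|_{L^4}^4$, see \cite{CH}. Hence small solutions are global, belong to
$C(\R,\E)\cap C^1(\R,L^2\times H^{-1})$, and satisfy
\begin{equation}\label{eq:apriori}
\sup_t\|U(t)\|\lesssim\epsilon .
\end{equation}

\subsection{Linear facts}

Let $|\lambda|<m$ and $k\in\Z$. The operator $-\Delta+m^2-\lambda^2$ is an isomorphism from
$H^{k+2,3}$ to $H^{k,3}$, and $V$ is a compact perturbation of it. By the Fredholm alternative,
\begin{equation}\label{eq:elliptic}
B^2-\lambda^2:H^{k+2,3}\to H^{k,3}\quad\text{is an isomorphism,}
\end{equation}
provided that, when $|\lambda|=\omega_j$, we restrict both spaces to functions orthogonal to
$\phi_j$.

\begin{lemma}\label{lem:hom}
Let $|\lambda|<m$. For every $h\in\E^{2,3}$ there are $\psi\in\E^{2,3}$ and $f\in\C^{2n}$, with
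$f_J=0$ unless $\tom_J=\lambda$, such that
\[
\im(\lambda-S)\psi+f\cdot Y=h,\qquad\|\psi\|_{\E^{2,3}}+|f|\le C_\lambda\|h\|_{\E^{2,3}} .
\]
\end{lemma}

\begin{proof}
If $h=Y_J$, take $\psi=0$ and $f\cdot Y=Y_J$ when $\tom_J=\lambda$, and take
$\psi=-\im(\lambda-\tom_J)^{-1}Y_J$ and $f=0$ otherwise. If $h=P_ch$, take $f=0$,
$\psi_1=(B^2-\lambda^2)^{-1}(h_2+\im\lambda h_1)$ and $\psi_2=\im\lambda\psi_1-h_1$. Extend by
linearity.
\end{proof}

The first quoted result is the weighted energy decay of Komech and Kopylova \cite{KK}. If
$|V|+|\nabla V|\lesssim\langle x\rangle^{-\beta}$ for some $\beta>3$, and zero is neither an
eigenvalue nor a resonance of $H$, then for $s>5/2$
\begin{equation}\label{eq:KK}
\|e^{\im tS}P_cU\|_{\E^{0,-s}}\lesssim\langle t\rangle^{-3/2}\|U\|_{\E^{0,s}},\qquad t\in\R .
\end{equation}
We use it with $s=3$. The second is the Strichartz estimate for the free Klein--Gordon equation,
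endpoint included \cite{KT,MNO,DF}. If $\dot\eta=\im S_0\eta+h$ on $[0,T]$, then for all admissible
$(p,q)$
\begin{equation}\label{eq:free}
\|\eta\|_{\St^{p,q}}\lesssim\|\eta(0)\|+\|h\|_{L^1_t\E+L^2_t(W^{11/6,6/5}\times W^{5/6,6/5})} .
\end{equation}

\subsection{Some combinatorics}

For $\alpha=(\mu,\nu)\in\N_0^{2n}\times\N_0^{2n}$ we write $z^\alpha=z^\mu\overline z^\nu$, and we
identify $\alpha$ with this monomial. Its \emph{degree} and \emph{frequency} are
\[
|\alpha|=|\mu|+|\nu|,\qquad\lambda_\alpha=\sum_J(\mu_J-\nu_J)\tom_J .
\]
We call $\alpha$ \emph{covariant} if $|\mu|=|\nu|+1$. The indices $\alpha,\beta,\gamma$ always denote
covariant monomials. The \emph{$J$-th axis} is the set where $z_I=0$ for all $I\ne J$. Put
\[
d_J(\alpha)=\sum_{I\ne J}(\mu_I+\nu_I),\qquad d(\alpha)=\min_Jd_J(\alpha).
\]
The monomials with $d(\alpha)=0$ are the $z_J|z_J|^{2l}$, and we call them \emph{axial}. The others
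vanish on every axis, and we call them \emph{mixed}.

\begin{definition}
A covariant monomial is \emph{resonant} if $|\lambda_\alpha|>m$. It is \emph{free} if no resonant
monomial divides it. The set of resonant monomials which are minimal for divisibility is $M_{min}$.
We put
\[
K=4N,\qquad\Lambda=\{\lambda_\alpha:\alpha\in M_{min}\},\qquad
M_L=\{\alpha\in M_{min}:\lambda_\alpha=L\},
\]
\[
a(z)=(z^\alpha)_{\alpha\in M_{min}},\qquad a_L(z)=(z^\alpha)_{\alpha\in M_L}.
\]
We regard $\C^{M_L}$ as a subspace of $\C^{M_{min}}$, so that $a=\sum_{L\in\Lambda}a_L$.
\end{definition}

\begin{lemma}\label{lem:comb}
\begin{itemize}
\item[\textup{(1)}] If $\alpha\in M_{min}$, then $3\le|\alpha|\le K$.
\item[\textup{(2)}] If $\alpha$ is free, then $d(\alpha)\le K$, and $\lambda_\alpha$ lies in a fixed
finite subset of $(-m,m)$.
\item[\textup{(3)}] If $I\ne J$ and $|z|\le1$, then $|z_I|^{N+1}|z_J|^N\le|a(z)|$.
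\end{itemize}
\end{lemma}

\begin{proof}
Remove from $z^\alpha$ factors $z_I\overline z_{I'}$ with $I\ne I'$ for as long as possible. What is
left is axial, so
\[
z^\alpha=z_J|z_J|^{2l}\prod_{i=1}^kz_{I_i}\overline z_{I_i'},\qquad I_i\ne I_i' .
\]
If $k\ge2N-1$, then $N$ of the numbers $\tom_{I_i}-\tom_{I'_i}$ have the same sign. The product of
$z_J$ with the corresponding $N$ factors has frequency of modulus at least $2m-|\tom_J|>m$. So it is
a resonant divisor of $z^\alpha$, of degree $2N+1$.

If $\alpha\in M_{min}$, then $l=0$, and either $k\le2N-2$ or $z^\alpha$ equals that divisor. Hence
$|\alpha|\le K$. The degree is odd, and $z_J$ is not resonant, so $|\alpha|\ge3$. If $\alpha$ is
free, then $k\le2N-2$. Hence $d(\alpha)\le2k\le K$ and $\sum_I|\mu_I-\nu_I|\le2k+1\le K$. This leaves
finitely many values of $\lambda_\alpha$. They satisfy $|\lambda_\alpha|\le m$, and equality is
excluded by (H3). Finally, (3) holds because $z_I(z_I\overline z_J)^N$ is resonant, and so is a
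multiple of an element of $M_{min}$.
\end{proof}

We shall use the following remark. If a power series converges absolutely near $0$, and each of its
monomials is a proper multiple of an element of $M_{min}$, then
\begin{equation}\label{eq:multiple}
\text{its sum is }O(|z|\,|a(z)|)\text{ near }0 .
\end{equation}

\section{The refined profile}\label{sec:profile}

\subsection{Finite profiles and the Fermi Golden Rule}

We look for a map $\varphi$ and a vector field $F$ such that $\varphi(z(t))$ nearly solves
\eqref{eq:NLKG} when $\dot z=F(z)$. The error is the \emph{residual}
\[
R=\im S\varphi+g(\varphi)-D\varphi\,F .
\]
We use the ansatz
\begin{equation}\label{eq:ansatz}
\varphi(z)=\Phi[z]+\sum_{\alpha\text{ mixed}}z^\alpha\varphi_\alpha,\qquad
F_J(z)=\im\tom_{Jz_J}z_J+\sum_{\alpha\text{ mixed},\ \lambda_\alpha=\tom_J}z^\alpha F_{J\alpha},
\end{equation}
with $\varphi_\alpha\in\E^{2,3}$ and $F_{J\alpha}\in\C$. For now these are formal power series. The
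series $R$ contains only covariant monomials, with coefficients $R_\alpha\in\E^{1,3}$. On each axis,
$(\varphi,F)$ describes the standing waves, which are exact solutions. Hence $R_\alpha=0$ for all
axial $\alpha$.

Separate the linear terms by writing $\varphi=z\cdot Y+\psi$ and $F_J=\im\tom_Jz_J+f_J$. Then $\psi$
and $f$ start in degree $3$, and for $|\alpha|\ge3$
\begin{equation}\label{eq:Ralpha}
R_\alpha=h_\alpha-\im(\lambda_\alpha-S)\psi_\alpha-f_\alpha\cdot Y,\qquad
\text{where }h=g(\varphi)-D\psi\,f .
\end{equation}
The coefficient $h_\alpha$ involves only coefficients of $\varphi$ and $f$ of degree less than
$|\alpha|$. It belongs to $\E^{2,3}$, because $H^{3,3}$ is an algebra. So the mixed coefficients can
be chosen in order of increasing degree by the following rule.
\begin{itemize}
\item[$(*)$] If $\alpha$ is free, take $(\psi_\alpha,f_\alpha)$ from Lemma \ref{lem:hom} with
$\lambda=\lambda_\alpha$ and $h=h_\alpha$, so that $R_\alpha=0$. If $\alpha$ is not free, take
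$\psi_\alpha=0$ and $f_\alpha=0$.
\end{itemize}

\begin{definition}\label{def:finite}
A \emph{finite profile} consists of a pair \eqref{eq:ansatz} with no mixed terms of degree greater
than $K$, and of vectors $G_\alpha\in\E^{1,3}$, $\alpha\in M_{min}$, such that near $0$, in
$\E^{1,3}$,
\begin{equation}\label{eq:finite}
\sum_{|\alpha|\le K}z^\alpha R_\alpha=G(a(z))+O(|z|\,|a(z)|),\qquad
\text{where }G(b)=\sum_{\alpha\in M_{min}}b_\alpha G_\alpha .
\end{equation}
\end{definition}

Applying $(*)$ up to degree $K$ gives a finite profile with $G_\alpha=R_\alpha$, by
\eqref{eq:multiple}. The normal form of \cite{CMP} gives another one, see Appendix \ref{app}.

Given a finite profile, define for $\lambda\in\R$ and $b\in\C^{M_{min}}$
\[
\Gamma_\lambda(b)=\big(\delta(S-\lambda)P_cG(b),G(b)\big)
:=\frac1{2\pi}\int_\R e^{-\im\lambda t}\big(e^{\im tS}P_cG(b),G(b)\big)\,dt .
\]
The integral converges absolutely by \eqref{eq:KK}. It is the density of the spectral measure of
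$P_cG(b)$. Thus the $\Gamma_\lambda$ are nonnegative Hermitian forms, bounded and continuous in
$\lambda$. The precise form of (H4) is as follows.

\begin{itemize}
\item[(H4)] There are a finite profile and a constant $c>0$ such that, for all $z$ near $0$,
\begin{equation}\label{eq:FGR}
\sum_{L\in\Lambda}\Gamma_L(a_L(z))\ge c\,|a(z)|^2 .
\end{equation}
\end{itemize}
From now on we fix such a finite profile.

\begin{remark}
Let $n=1$ and $3\omega_1>m$. Then $M_{min}=\{z_1^2\overline z_2,\,z_2^2\overline z_1\}$, and $(*)$
gives $G_\alpha=(0,-\phi_1^3)$ for both monomials. In this case \eqref{eq:FGR} is the condition
$\langle\delta(B-3\omega_1)\phi_1^3,\phi_1^3\rangle_{L^2}>0$ of \cite{SW}.
\end{remark}

\subsection{Completion of the profile}

A finite profile is not accurate enough. Its residual may contain terms like $|z_1|^{2l}z_2$, which
are not controlled by $a(z)$ however large $l$ is. We therefore continue the recursion forever.

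\begin{proposition}[Refined profile]\label{prop:profile}
There is a pair \eqref{eq:ansatz} whose series converge absolutely near $0$, in $\E^{2,3}$ and in
$\C^{2n}$, and there are nilpotent matrices $\mathsf N_L$ acting on $\C^{M_L}$, such that for $z$
near $0$
\begin{align}
\|R(z)-G(a(z))\|_{\E^{1,3}}&\lesssim|z|\,|a(z)|,\label{eq:res}\\
|Da_L(z)F(z)-(\im L+\mathsf N_L)a_L(z)|&\lesssim|z|\,|a(z)|,\qquad L\in\Lambda .\label{eq:aL}
\end{align}
\end{proposition}

The only obstacle to convergence is the derivative in $D\psi\,f$. We absorb it with a weight. For a
series $p$ with coefficients in $\E^{2,3}$ or in $\C^{2n}$, and for $r>0$, put
\[
\|p\|_r=\sum_{d(\alpha)\le K}w(\alpha)\,r^{|\alpha|}\,\|p_\alpha\|,\qquad
w(\alpha)=|\alpha|^{K-d(\alpha)}\ge1,
\]
where $\|p_\alpha\|$ is the norm of the coefficient space.

\begin{lemma}\label{lem:norm}
Let $(\varphi,F)$ be of the form \eqref{eq:ansatz}, or a truncation of such a pair at some degree.
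Then, with constants independent of $r$ and of the pair,
\[
\|g(\varphi)\|_r\lesssim\|\varphi\|_r^3,\qquad\|D\psi\,f\|_r\lesssim r^{-1}\|\psi\|_r\|f\|_r .
\]
\end{lemma}

\begin{proof}
Let $z^\gamma=z^{\alpha_1}\overline{z^{\alpha_2}}z^{\alpha_3}$ and $d(\gamma)\le K$. Then
$d(\alpha_i)\le d(\gamma)$ for each $i$, and $|\gamma|\le3\max_i|\alpha_i|$. Hence
$w(\gamma)\le3^Kw(\alpha_1)w(\alpha_2)w(\alpha_3)$, which gives the first bound.

For the second bound, take a monomial $z^\alpha$ of $\psi$, with $\alpha=(\mu,\nu)$, and a term
$\theta z^\beta$ of $f_I$, with $\theta\in\C$. They contribute to $D\psi\,f$ the vector $\psi_\alpha$
multiplied by
\begin{equation}\label{eq:two}
\mu_I\,\theta\,\frac{z^\alpha z^\beta}{z_I}
+\nu_I\,\overline\theta\,\frac{z^\alpha\overline{z^\beta}}{\overline z_I}.
\end{equation}
We may assume $\mu_I+\nu_I\ge1$. The monomials $\gamma$ in \eqref{eq:two} have the same degree
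$|\alpha|+|\beta|-1\le|\alpha||\beta|$ and the same numbers $d_J(\gamma)$. We may assume
$d(\gamma)\le K$, and then
\begin{equation}\label{eq:wgamma}
w(\gamma)\le|\alpha|^{K-d(\gamma)}|\beta|^{K-d(\gamma)} .
\end{equation}
It suffices to show that $d(\alpha),d(\beta)\le d(\gamma)$, and that the coefficients in
\eqref{eq:two}, multiplied by $w(\gamma)$, are $\lesssim|\theta|\,w(\alpha)w(\beta)$. Choose $J$ with
$d(\gamma)=d_J(\gamma)$.

\emph{Case $I\ne J$.} Here $d(\gamma)=d_J(\alpha)+d_J(\beta)-1$ and $d_J(\alpha)\ge\mu_I+\nu_I\ge1$.
Also $d_J(\beta)\ge1$, because $\lambda_\beta=\tom_I\ne\tom_J$. So $d(\gamma)$ is at least
$d_J(\alpha)$ and at least $d_J(\beta)$. It follows that $\mu_I+\nu_I\le K$ and, by
\eqref{eq:wgamma}, that $w(\gamma)\le w(\alpha)w(\beta)$.

\emph{Case $I=J$ and $d_J(\beta)\ge1$.} Here $d(\gamma)=d_J(\alpha)+d_J(\beta)$ is at least
$d(\alpha)+1$ and at least $d(\beta)$. So \eqref{eq:wgamma} gives
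$|\alpha|\,w(\gamma)\le w(\alpha)w(\beta)$, and $\mu_I+\nu_I\le|\alpha|$.

\emph{Case $I=J$ and $d_J(\beta)=0$.} Here $z^\beta=z_J|z_J|^{2l}$, and $\theta$ is purely imaginary
because $\tom_{Jz_J}$ is real. So \eqref{eq:two} equals $\theta(\mu_J-\nu_J)z^\alpha|z_J|^{2l}$. We
have $d(\gamma)=d_J(\alpha)\ge d(\alpha)$ and $d(\beta)=0$, whence $w(\gamma)\le w(\alpha)w(\beta)$.
Since $\alpha$ is covariant, $|\mu_J-\nu_J|\le d_J(\alpha)+1\le K+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Start from the finite profile, and apply $(*)$ to all mixed monomials of degree greater than $K$.
Every monomial in the resulting series is axial, or of degree at most $K$, or free. By Lemma
\ref{lem:comb} it satisfies $d(\alpha)\le K$, so it is counted in $\|\cdot\|_r$.

Let $x_k$ be the value of $\|\psi\|_r+\|f\|_r$ when both series are truncated at degree $k$. For
small $r$, the terms of the finite profile contribute at most $C_0r^3$, by Proposition
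\ref{prop:bound} and the polynomial growth of $w$. The other terms are bounded by
$C_{\lambda_\alpha}\|h_\alpha\|_{\E^{2,3}}$, and only finitely many frequencies $\lambda_\alpha$
occur. Thus Lemma \ref{lem:norm} gives
\[
x_{k+1}\le C_0r^3+C_1\big((r+x_k)^3+r^{-1}x_k^2\big),\qquad x_1=0 .
\]
Fix $r\le1$ so small that also $(C_0+9C_1)r\le1$. By induction $x_k\le r^2$ for all $k$. Hence the
series converge absolutely for $\max_J|z_J|\le r$, and that of $R$ converges absolutely in $\E^{1,3}$
on every smaller polydisc.

By \eqref{eq:Ralpha}, the $R_\alpha$ with $|\alpha|\le K$ are those of the finite profile. If
$|\alpha|>K$ and $R_\alpha\ne0$, then $\alpha$ is not free. By Lemma \ref{lem:comb}(1) it is a proper
multiple of an element of $M_{min}$. So \eqref{eq:res} follows from \eqref{eq:finite} and
\eqref{eq:multiple}.

For $\alpha\in M_L$ we have $D(z^\alpha)F=\im Lz^\alpha+D(z^\alpha)f$. All monomials of $f_I$ have
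frequency $\tom_I$. Therefore all monomials of $D(z^\alpha)f$ have frequency $L$, and they have degree
greater than $|\alpha|$. Those which belong to $M_L$ define $\mathsf N_L$, which is strictly
triangular when $M_L$ is ordered by degree. The others are resonant but not minimal, so
\eqref{eq:multiple} applies to them. This proves \eqref{eq:aL}.
\end{proof}

\section{Main estimates and proof of the theorem}\label{sec:main}

From now on $(\varphi,F)$ is the pair of Proposition \ref{prop:profile}, and $U$ is a solution with
$\epsilon$ small. The differential of $z\mapsto P_d\varphi(z)$ at $0$ is $z\mapsto z\cdot Y$, an
isomorphism onto the range of $P_d$. So the equation $P_d\varphi(z(t))=P_dU(t)$ defines a $C^1$
function $z(t)$. By \eqref{eq:apriori},
\begin{equation}\label{eq:coord}
U=\varphi(z)+\eta,\qquad\eta=P_c\eta,\qquad|z|+|\dot z|+\|\eta\|\lesssim\epsilon .
\end{equation}

\begin{proposition}[Main estimates]\label{prop:main}
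If $\epsilon$ is small enough, then for all admissible $(p,q)$
\[
\|a(z)\|_{L^2(\R_+)}+\|\eta\|_{\St^{p,q}(\R_+)}\lesssim\epsilon .
\]
Moreover there is $U_+\in\E$ such that $\|U_+\|\lesssim\epsilon$ and
$\|\eta(t)-e^{\im tS_0}U_+\|\to0$ as $t\to+\infty$.
\end{proposition}

We first show that this implies the theorem. All limits are taken as $t\to+\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: approach to the axes.} The function $a(z(t))$ is Lipschitz and square integrable, so it
tends to $0$. By Lemma \ref{lem:comb}(3), $z_I(t)z_J(t)\to0$ for $I\ne J$. Hence all limit points of
$z(t)$ lie on the axes. Since $\varphi=\Phi$ on the axes,
\begin{equation}\label{eq:phiPhi}
\|\varphi(z(t))-\Phi[z(t)]\|_{\E^{2,3}}\to0 .
\end{equation}

\emph{Step 2: selection.} A free wave of finite energy tends to $0$ weakly in $\E$, and its first
component tends to $0$ in $L^4$. This follows from dispersive decay for smooth data, by density. So
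$\eta(t)$ has the same two properties. In particular $\int V|\eta_1|^2dx\to0$, and $\|\eta(t)\|^2$
converges to the free energy of $U_+$. As $\varphi(z(t))$ stays in a compact subset of $\E$,
\[
E(U)=E(\varphi(z(t)))+\|\eta(t)\|^2+o(1).
\]
The left hand side is constant, so $E(\varphi(z(t)))$ has a limit $E_+$. On the $J$-th axis,
$E(\varphi(z))=2\tom_J^2|z_J|^2+O(|z_J|^4)$ is an analytic function of $|z_J|^2$, strictly increasing
near $0$. So the small points of the axes with energy $E_+$ form either the set $\{0\}$ or a union of
disjoint circles, at most one on each axis. The set of limit points of the bounded curve $z(t)$ is
connected. Hence it is $\{0\}$ or lies in a single circle. This proves (1) with $z$ in place of
$\zeta$.

\emph{Step 3: the decomposition \eqref{eq:dec}.} Let $\mathcal F(\zeta,U)\in\R^{4n}$ be the vector
with entries $\Omega(\partial\Phi[\zeta],U-\Phi[\zeta])$. This map is odd and analytic near the
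origin of $\C^{2n}\times(L^2\times H^{-1})$. Its linear part has entries $\Omega(Y_J,U-\zeta\cdot Y)$
and $\Omega(\im Y_J,U-\zeta\cdot Y)$, and vanishes exactly when $\zeta\cdot Y=P_dU$. By the implicit
function theorem, $\mathcal F(\zeta,U)=0$ has a unique small solution $\zeta(U)$. It is odd and
analytic in $U$, and for small $z$
\begin{equation}\label{eq:zeta}
\zeta(U)\cdot Y=P_dU+O(\|U\|_{L^2\times H^{-1}}^3),\qquad|\zeta(U)-z|\lesssim|\mathcal F(z,U)| .
\end{equation}
This gives \eqref{eq:dec} and $|\zeta|\lesssim\epsilon$. Since
$\|\dot U\|_{L^2\times H^{-1}}\lesssim\epsilon$, differentiating the analytic function $\zeta(U)$
gives
\[
\dot\zeta\cdot Y=P_d\dot U+O(\epsilon^3)=\im SP_dU+O(\epsilon^3)=\im S(\zeta\cdot Y)+O(\epsilon^3),
\]
which proves (4).

The entries of $\mathcal F(z(t),U(t))$ are $\Omega(\partial\Phi[z],\varphi(z)-\Phi[z]+\eta)$. They
tend to $0$, by \eqref{eq:phiPhi} and the weak convergence of $\eta$. By \eqref{eq:zeta},
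$\zeta(t)-z(t)\to0$, and (1) follows from Step 2. Finally $\Xi=\eta+\mathbf A$ with
$\mathbf A=\varphi(z)-\Phi[\zeta]$, which tends to $0$ in $\E^{2,3}$ by \eqref{eq:phiPhi}. So (2) and
(3) follow from Proposition \ref{prop:main}.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

In this section time norms are taken on $[0,T]$. We write $\|h\|_*$ for the norm of $h$ in
$L^1_t\E+L^2_t\E^{1,3}$.

\subsection{An upper bound for the radiation}

The next lemma is standard. As in \cite{RS}, the potential is treated as a forcing term.

\begin{lemma}\label{lem:lin}
Let $\dot\eta=\im S\eta+P_ch$ and $\eta(0)\in P_c\E$. Then for all admissible $(p,q)$
\[
\|\eta\|_{L^2_t\E^{0,-3}}+\|\eta\|_{\St^{p,q}}\lesssim\|\eta(0)\|+\|h\|_* .
\]
If $\|h\|_*$ is finite on $\R_+$, then $e^{-\im tS_0}\eta(t)$ converges in $\E$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:elliptic} with $\lambda=0$ and $k=-1$, the inner product of $\E$ identifies $\E^{0,-3}$
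with the dual of $\E^{0,3}$. By \eqref{eq:KK} and Young's inequality,
\[
\Big\|\int e^{-\im tS}P_c\chi(t)\,dt\Big\|^2
=\iint\big(e^{\im(t-s)S}P_c\chi(s),\chi(t)\big)\,ds\,dt\lesssim\|\chi\|_{L^2_t\E^{0,3}}^2 .
\]
The dual inequality is $\|e^{\im tS}P_cU\|_{L^2_t\E^{0,-3}}\lesssim\|U\|$. In Duhamel's formula this
bounds the contribution of $\eta(0)$ and, by Minkowski's inequality, that of the $L^1_t\E$ part of
$h$. The $L^2_t\E^{1,3}$ part is bounded by \eqref{eq:KK} and Young's inequality. This proves the
estimate in $L^2_t\E^{0,-3}$.

Now write $\dot\eta=\im S_0\eta+P_ch-(0,V\eta_1)$. We have
$\|(0,V\eta_1)\|_{\E^{1,3}}\lesssim\|\eta\|_{\E^{0,-3}}$, and
$\E^{1,3}\subset W^{11/6,6/5}\times W^{5/6,6/5}$ by H\"older's inequality. So \eqref{eq:free} gives
the Strichartz bound. Applied with $(p,q)=(\infty,2)$ to the Duhamel integral over $[t,t']$, it also
shows that $e^{-\im tS_0}\eta(t)$ is Cauchy as $t\to+\infty$.
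\end{proof}

\subsection{A lower bound for the radiation}

This is the only place where \eqref{eq:FGR} is used.

\begin{lemma}\label{lem:rad}
Let $z$ be any $C^1$ curve on $[0,T]$ with values in the neighborhood where \eqref{eq:FGR} holds.
Write $a=a(z(t))$, and put
\[
\kappa=\|a\|_{L^\infty}+\sum_{L\in\Lambda}\|\mathfrak r_L\|_{L^2},\qquad\text{where }
\mathfrak r_L=\dot a_L-(\im L+\mathsf N_L)a_L .
\]
Then
\[
\|a\|_{L^2}\lesssim\Big\|\int_0^Te^{-\im tS}P_cG(a(t))\,dt\Big\|+\kappa .
\]
\end{lemma}

\begin{proof}
Let $\widehat a(\lambda)=\int_0^Te^{-\im\lambda t}a(t)\,dt$, and similarly for other functions. The
integral in the statement equals $\sum_\alpha\widehat a_\alpha(S)P_cG_\alpha$. By the spectral
theorem,
\begin{equation}\label{eq:spectral}
\Big\|\int_0^Te^{-\im tS}P_cG(a(t))\,dt\Big\|^2=\int_\R\Gamma_\lambda(\widehat a(\lambda))\,d\lambda .
\end{equation}
Let $\delta>0$ be so small that the intervals $I_L=[L-\delta,L+\delta]$, $L\in\Lambda$, are disjoint.
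Integration by parts gives
\[
\big(\im(\lambda-L)-\mathsf N_L\big)\widehat a_L(\lambda)
=\widehat{\mathfrak r}_L(\lambda)+a_L(0)-e^{-\im\lambda T}a_L(T).
\]
Since $\mathsf N_L$ is nilpotent, for $\lambda\notin I_L$ the matrix on the left has an inverse of
norm at most $C_\delta|\lambda-L|^{-1}$. This bound is in $L^2\cap L^\infty(\R\setminus I_L)$. By
Plancherel's theorem,
\begin{equation}\label{eq:conc}
\|\widehat a_L\|_{L^2(\R\setminus I_L)}\le C_\delta\kappa .
\end{equation}
In particular $\|\widehat a-\widehat a_L\|_{L^2(I_L)}\le C_\delta\kappa$. We now use the inequality
$\Gamma_\lambda(b+b')\ge\frac12\Gamma_\lambda(b)-\Gamma_\lambda(b')$, then the continuity of
$\Gamma_\lambda$ at $L$, and then \eqref{eq:conc} again. We get
\begin{align*}
\int_{I_L}\Gamma_\lambda(\widehat a)\,d\lambda
&\ge\frac12\int_{I_L}\Gamma_\lambda(\widehat a_L)\,d\lambda-C_\delta\kappa^2\\
&\ge\frac12\int_\R\Gamma_L(\widehat a_L)\,d\lambda-o(1)\|a\|_{L^2}^2-C_\delta\kappa^2,
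\end{align*}
where $o(1)$ depends only on $\delta$ and tends to $0$ with $\delta$. By Plancherel's theorem the
last integral is $2\pi\int_0^T\Gamma_L(a_L(t))\,dt$. Summing over $L$ and using \eqref{eq:FGR}, we
find that \eqref{eq:spectral} is at least $(\pi c-o(1))\|a\|_{L^2}^2-C_\delta\kappa^2$. It remains to
fix $\delta$ small.
\end{proof}

\subsection{Closing the estimates}

Let $z,\eta$ be as in \eqref{eq:coord}. Put $a=a(z(t))$, $y=\dot z-F(z)$ and
\[
W(T)=\|a\|_{L^2}+\|\eta\|_{L^2_t\E^{0,-3}}+\|\eta_1\|_{L^2_tL^6}.
\]
This is a finite, continuous function of $T$, with $W(0)=0$. Substituting \eqref{eq:coord} in the
equation gives
\begin{equation}\label{eq:full}
\dot\eta+D\varphi(z)y=\im S\eta+R(z)+g(U)-g(\varphi(z)).
\end{equation}

Apply $P_d$ to \eqref{eq:full}. The terms $\dot\eta$ and $\im S\eta$ disappear, and $P_dD\varphi(z)$
has a bounded inverse. By \eqref{eq:res}, $\|R(z)\|\lesssim|a|$. By the inequalities of H\"older and
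Sobolev, $\|g(U)-g(\varphi(z))\|\lesssim\epsilon^2\|\eta_1\|_{L^6}$. Hence
\begin{equation}\label{eq:y}
\|y\|_{L^2}\lesssim W .
\end{equation}
We have $\dot a_L=Da_L(z)F(z)+Da_L(z)y$, and $|Da_L(z)|\lesssim\epsilon^2$ by Lemma
\ref{lem:comb}(1). By \eqref{eq:aL} and \eqref{eq:y}, the quantity $\kappa$ of Lemma \ref{lem:rad}
satisfies
\begin{equation}\label{eq:kappa}
\kappa\lesssim\epsilon+\epsilon W .
\end{equation}

Next apply $P_c$ to \eqref{eq:full}. Since $P_cY_J=0$, we obtain
\begin{equation}\label{eq:eta}
\dot\eta=\im S\eta+P_cG(a)+P_ch,\qquad
h=\big[R(z)-G(a)\big]-D\psi(z)y+\big[g(U)-g(\varphi(z))\big].
\end{equation}
The first two terms of $h$ are $O(\epsilon W)$ in $L^2_t\E^{1,3}$, by \eqref{eq:res}, \eqref{eq:y}
and $D\psi(z)=O(|z|^2)$. The part of the third term which is linear in $\eta$ is
$-(0,2|\varphi_1|^2\eta_1+\varphi_1^2\overline\eta_1)$. Since $H^3\subset W^{1,\infty}$, its norm in
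$\E^{1,3}$ is
\[
\lesssim\|\langle x\rangle^3\varphi_1\|_{W^{1,\infty}}^2\|\eta_1\|_{H^{1,-3}}
\lesssim\epsilon^2\|\eta\|_{\E^{0,-3}} .
\]
The quadratic and cubic parts have norm in $\E$
\[
\lesssim(\|\varphi_1\|_{L^6}+\|\eta_1\|_{L^6})\|\eta_1\|_{L^6}^2\lesssim\epsilon\|\eta_1\|_{L^6}^2 .
\]
Altogether,
\begin{equation}\label{eq:h}
\|h\|_*\lesssim\epsilon W+\epsilon W^2 .
\end{equation}

Duhamel's formula for \eqref{eq:eta} can be written as
\[
\int_0^Te^{-\im tS}P_cG(a)\,dt=e^{-\im TS}\eta(T)-\eta(0)-\int_0^Te^{-\im tS}P_ch\,dt .
\]
The first two terms on the right are $O(\epsilon)$ in $\E$, by the energy bound in \eqref{eq:coord}.
The third is $O(\|h\|_*)$, by Lemma \ref{lem:lin} with $(p,q)=(\infty,2)$. So Lemma \ref{lem:rad},
\eqref{eq:kappa} and \eqref{eq:h} give
\[
\|a\|_{L^2}\lesssim\epsilon(1+W+W^2).
\]
We have $\|G(a)\|_*\lesssim\|a\|_{L^2}$, and the $\St^{2,6}$ norm controls $\|\eta_1\|_{L^2_tL^6}$. So
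Lemma \ref{lem:lin}, applied to \eqref{eq:eta}, gives the same bound for the other two terms of $W$.
Therefore
\[
W(T)\le C_2\,\epsilon\,\big(1+W(T)+W(T)^2\big)\qquad\text{for all }T\ge0,
\]
with $C_2$ independent of $T$ and $\epsilon$. If $3C_2\epsilon<1$, then $W$ never takes the value $1$.
By continuity $W<1$, and so $W\le3C_2\epsilon$ for all $T$. Consequently
$\|G(a)+h\|_*\lesssim\epsilon$ on $\R_+$, and a last application of Lemma \ref{lem:lin} proves
Proposition \ref{prop:main}.\qed

\appendix

\section{The Fermi Golden Rule of \cite{CMP}}\label{app}

The proof above does not depend on this appendix. Its purpose is to show that the hypothesis (H4) of
\cite{CMP} implies ours. That hypothesis is stated in the coordinates $(z,\Theta)$ constructed in
Sections 2, 4 and 5 of \cite{CMP}, so we must recall how it is defined. We use the convention that
$z_J$ rotates like $e^{\im\tom_Jt}$, as the standing waves do. With this convention, and with the
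pairs $(\mu,\nu)$ ordered so that $z^\mu\overline z^\nu$ is covariant, the sets $M_{min}$, $\Lambda$
and $M_L$ of \cite{CMP} are ours. Let $\sigma_3=\mathrm{diag}(1,-1)$.

The change of variables $U=\mathcal T(z,\Theta)$ of \cite{CMP} is analytic and commutes with
multiplication by $e^{\im\vartheta}$. It has the form
\begin{equation}\label{eq:T}
\mathcal T(z,\Theta)=\Phi[z]+\iota\Theta
+O\Big(|z|\big(\max_{I\ne J}|z_Iz_J|+\|\Theta\|_{L^2}\big)\Big),
\end{equation}
with the remainder in $\E^{2,3}$. Here $\iota=\mathrm{diag}(B^{-1/2},B^{1/2})A$ for a constant
unitary matrix $A$, and
\begin{equation}\label{eq:iota}
S\iota=\iota(-\sigma_3B),\qquad\|\iota\Theta\|^2=\langle B\Theta,\Theta\rangle_{L^2}.
\end{equation}
Let $\dot z=F(z)$, $\dot\Theta=Z(z)$ be the transformed equation at the points with $\Theta=0$. Being
in normal form means that, up to an order greater than $K$:
\begin{itemize}
\item the part of the Hamiltonian independent of $\Theta$ has frequency zero, so that $F_J$ contains
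only monomials of frequency $\tom_J$;
\item $Z$ contains only resonant monomials.
\end{itemize}
For $\alpha\in M_{min}$ write $Z_\alpha=-\frac\im2\sigma_3G'_\alpha$, and put
$G'_L(z)=\sum_{\alpha\in M_L}z^\alpha G'_\alpha$. The hypothesis of \cite{CMP} is that, for some
$c'>0$ and all $|z|\le1$,
\begin{equation}\label{eq:CMP}
\sum_{L\in\Lambda}|L|\,\big\langle\delta(-\sigma_3B-L)G'_L(z),G'_L(z)\big\rangle_{L^2}
\ge c'|a(z)|^2 .
\end{equation}

\begin{lemma}
Inequality \eqref{eq:CMP} implies \textup{(H4)}, with $c=c'/4$.
\end{lemma}

\begin{proof}
Put $\varphi=\mathcal T(\cdot,0)$. By \eqref{eq:T}, $\varphi=\Phi$ on the axes, so there $F$ is the
rotation of the standing waves. By the chain rule, the residual of $(\varphi,F)$ is
$R(z)=\partial_\Theta\mathcal T(z,0)Z(z)$. The real linear operator $\partial_\Theta\mathcal T(z,0)$
equals $\iota+O(|z|)$. Hence, up to degree $K$, $R$ is the sum of
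$\sum_{\alpha\in M_{min}}z^\alpha\iota Z_\alpha$ and of proper multiples of elements of $M_{min}$ or
of their complex conjugates. These multiples are $O(|z|\,|a(z)|)$.

Now discard the mixed terms of degree greater than $K$ from $\varphi$ and $F$. This does not affect
$R$ up to degree $K$. We obtain a finite profile with $G_\alpha=\iota Z_\alpha$. By \eqref{eq:iota},
\[
\Gamma_L(a_L(z))=\frac{|L|}4\big\langle\delta(-\sigma_3B-L)G'_L(z),G'_L(z)\big\rangle_{L^2},
\]
and \eqref{eq:FGR} follows.
\end{proof}

\end{document}
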